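\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blaschke products in every dimension]{Blaschke products in every dimension: dynamical degrees and ergodic consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
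We compute the first and last dynamical degrees of every Blaschke product in $d$ variables, and all dynamical degrees of a generic one. Each of the intermediate degrees can be transcendental. In two variables we prove Guedj's conjecture on the measure of maximal entropy for all Blaschke products.
\end{abstract}

\maketitle

\section{Introduction}

The dynamical degrees $\lambda_1,\ldots,\lambda_d$ of a rational map in dimension $d$ are expected to govern its ergodic theory, but they are known for few families. Pujals and Roeder \cite{PR} computed $\lambda_1$ for all two-dimensional Blaschke products, a family introduced by Pujals and Shub \cite{PS}. We consider all of the dynamical degrees, in every dimension.

Let $d\ge2$ and $X=(\PP^1)^d$. A {\em Blaschke product} is a rational map $f=(f_1,\ldots,f_d)$ of $X$ with
\begin{equation}\label{EQN:BP}
f_i(z)=\theta_i\prod_{j=1}^d B_{ij}(z_j),\qquad
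B_{ij}(z)=\prod_{l=1}^{N_{ij}}\frac{z-a_{ijl}}{1-\bar a_{ijl}z},
\end{equation}
where $|\theta_i|=1$ and the zeros $a_{ijl}$ lie in the unit disc $\D$. We require $N_{ij}\ge1$, and {\em we assume throughout that $\det N\neq0$}. The maps with a given matrix $N$ form a family $\B_N$, parameterized by the zeros and the rotations. It contains the monomial map $h_N(z)=(\prod_j z_j^{N_{ij}})_i$.

More generally, call a rational map of $X$ {\em inner} if its components are holomorphic near $\overline\D^d$ and have modulus one on the torus $\T^d$. Its {\em degree matrix} is $N_{ij}=\deg_{z_j}f_i$. Inner maps preserve $\overline\D^d$, so they are closed under composition.

For $I,J\subset\{1,\ldots,d\}$ of cardinality $k$, let $N_{IJ}$ be the corresponding submatrix. We write $\wedge^kN$ for the matrix $(\det N_{IJ})_{I,J}$ and $\per_kN$ for the matrix of permanents $(\per N_{IJ})_{I,J}$. The spectral radius is denoted by $\rho$. The main theorem of \cite{PR} is that $\lambda_1(f)=\rho(N)$ for $f\in\B_N$ when $d=2$ and $\det N>0$.

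Invariant measures will always be probabilities that do not charge the indeterminacy set. Their entropy is at most $\log\max_k\lambda_k$ by \cite{DS}. Guedj \cite{G1} proposed the following.

\begin{conj}\label{CONJ}
Suppose that $\lambda_k(f)$ is strictly larger than the other dynamical degrees. Then $f$ has a unique measure of maximal entropy. It has entropy $\log\lambda_k(f)$, is mixing, and does not charge hypersurfaces. The periodic points with $k$ expanding and $d-k$ contracting directions equidistribute to it.
\end{conj}

As in \cite{PR}, we distinguish three cases for a surface map: $\lambda_2>\lambda_1$ (Case I), $\lambda_2<\lambda_1$ (Case II), and $\lambda_2=\lambda_1$ (Case III). The conjecture is a theorem when $k=d$ \cite{G2,DNT}, which covers Case I. It makes no prediction in Case III.

Our results are as follows. For $f\in\B_N$, let $Z_j$ be the set of zeros of $\prod_iB_{ij}$. To each $a\in Z_j$ attach the vector of multiplicities $v_{j,a}=(\ord_aB_{ij})_i\in\Z^d$. In \S\ref{SEC:DEGREES} we prove the next three theorems.

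\begin{thm}\label{THM:ALL}
Let $f$ be an inner map with degree matrix $N$.
\begin{itemize}
\item[(a)] The degree matrix of $f^n$ is $N^n$. Thus $f$ is algebraically stable on $X$ and $\lambda_1(f)=\rho(N)$.
\item[(b)] For every $k$ we have $\rho(\wedge^kN)\le\lambda_k(f)\le\rho(\per_kN)$.
\item[(c)] If $f\in\B_N$, then
\[
\lambda_d(f)=\sum_{a_1\in Z_1,\ldots,a_d\in Z_d}|\det(v_{1,a_1},\ldots,v_{d,a_d})|.
\]
\end{itemize}
\end{thm}

The lower bound in (b) is attained by $h_N$ \cite{FW,Lin}. The upper bound is attained generically.

\begin{thm}\label{THM:GENERIC}
For every $N$ there is an open dense set of full measure $\B_N^*\subset\B_N$ such that each $f\in\B_N^*$ satisfies $(f^n)^*=(f^*)^n$ on all of $H^*(X)$, and
\[
\lambda_k(f)=\rho(\per_kN)\qquad\mbox{for all }1\le k\le d.
\]
\end{thm}

The natural hope is that every $\lambda_k$ of every Blaschke product is the spectral radius of some integer matrix. This holds for $k=1$ and $k=d$, and it fails for every other $k$.

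\begin{thm}\label{THM:TRANS}
Whenever $1<k<d$, there is a $d$-dimensional Blaschke product with $\det N>0$ and $\lambda_k$ transcendental. For $d=3$ one can take the birational map
\begin{equation}\label{EQN:EXAMPLE}
f(z)=\big(z_1^4\phi(z_1)^2z_2^3z_3^2,\ \ z_1^2\phi(z_1)z_2^2z_3,\ \ z_1\phi(z_1)z_2z_3\big),
\end{equation}
where $\phi(z)=(z-a)/(1-\bar az)$ and $0<|a|<1$.
\end{thm}

Transcendental dynamical degrees were discovered by Bell, Diller and Jonsson \cite{BDJ}, and for birational maps by these authors and Krieger \cite{BDJK}. See \cite{Su,Poly} for further examples with transcendental intermediate degrees. We follow the strategy of \cite{BDJ,BDJK}. What is new is that the phenomenon occurs among Blaschke products, where $\lambda_1$ is so rigid.

In \S\ref{SEC:LARGE} we deduce Conjecture \ref{CONJ} for generic Blaschke products in every dimension. In \S\ref{SEC:SMALL} we prove it for {\em all} two-dimensional ones, by settling Case II.

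\begin{thm}\label{THM:SMALL}
Let $d=2$ and let $f\in\B_N$ satisfy $\lambda_2<\lambda_1$. Then $f$ has exactly one invariant measure $\mu$ of entropy $\log\lambda_1$, whether it is viewed on $X$ or on $\PP^2$. This measure is supported on $\T^2$ and charges no curve. Its natural extension is isomorphic to that of Haar measure under the linear map $N$ of $\T^2$; in particular, $\mu$ is mixing.

The number of isolated fixed points of $f^n$ in $X$ is $(1+o(1))\lambda_1^n$. All but $o(\lambda_1^n)$ of them are saddles in $\T^2$, and they equidistribute to $\mu$.
\end{thm}

When $f|_{\T^2}$ is a diffeomorphism, a measure of maximal entropy is found in \cite[\S5]{PR}, where its uniqueness on $\PP^2$ is posed as a question. For general surface maps in Case II, Diller, Dujardin and Guedj \cite{DDG} obtain a mixing measure of maximal entropy under stability and energy hypotheses, and equidistribution under a further integrability hypothesis. Luo and Zhou \cite{LZ} recently showed that an algebraically stable map in Case II has at most one {\em adapted} measure of entropy $\log\lambda_1$, and that saddles equidistribute to it if it exists. Here adapted means that the logarithm of the distance to the critical and indeterminacy sets is integrable. Theorem \ref{THM:SMALL} has no such hypotheses, gives uniqueness among all invariant measures, and identifies the measure. It allows $f|_{\T^2}$ to have critical points.

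Case III is discussed briefly in \S\ref{SEC:EQUAL}. Appendix \ref{APP} contains the number theory needed for Theorem \ref{THM:TRANS}.

\section{Standard tools for computing dynamical degrees}\label{SEC:TOOLS}

The material in this section is known. Let $f$ be a dominant rational map of $X$. For $|I|=|J|=k$, let $D_k(f)_{IJ}$ be the topological degree of
\[
(z_j)_{j\in J}\mapsto(f_i(z))_{i\in I},
\]
with the other variables frozen at generic values. It is $0$ if this map is not dominant. Then $D_k(f)$ is the matrix of $f^*$ on $H^{k,k}(X)$, and
\[
\lambda_k(f)=\lim_{n\to\infty}\|D_k(f^n)\|^{1/n}.
\]
In particular, $D_1(f)$ is the degree matrix and $\lambda_d(f)$ is the topological degree. The sequence $1=\lambda_0,\lambda_1,\ldots,\lambda_d$ is log-concave \cite{G1}.

Let $\Gamma_f\subset X\times X$ be the closure of the graph. The finiteness criterion below is due to Dinh--Sibony and Roeder; see \cite{Ro}, and \cite{KR} for an earlier application.

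\begin{lem}\label{LEM:COMP}
For dominant $f$ and $g$ we have $D_k(g\circ f)\le D_k(g)D_k(f)$ entrywise. Equality holds if the second projection $\Gamma_f\to X$ has finite fibers.
\end{lem}

\begin{proof}
The product $D_k(g)D_k(f)$ is the action of the image in $X\times X$ of the intersection product of $\Gamma_f\times X$ and $X\times\Gamma_g$. The intersection has one component that dominates the middle factor. This component is generically transverse and projects birationally to $\Gamma_{g\circ f}$. The remaining contributions are effective because $X^3$ is homogeneous \cite[\S12.2]{Fu}. This gives the inequality.

Under the finiteness assumption, the intersection is finite over $\Gamma_g$. Every component has dimension at least $d$, so it dominates $\Gamma_g$, and hence the middle factor. Thus there is only one component.
\end{proof}

\section{Computation of dynamical degrees for Blaschke products}\label{SEC:DEGREES}

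\subsection{The first dynamical degree and general bounds}
We refine the winding number argument that gives the lower bound for $\lambda_1$ in \cite{PR}.

\begin{proof}[Proof of Theorem \ref{THM:ALL}(a) and (b)]
Freeze all variables except $z_j$ at a point $\zeta\in\T^{d-1}$. Then $f_i$ becomes a finite Blaschke product in $z_j$. Its degree is its winding number on the circle, which is the $(i,j)$ entry of the action of $f$ on $H_1(\T^d)$. For $\zeta$ outside a proper algebraic subset, this degree is also $\deg_{z_j}f_i$. Since the torus is Zariski dense, the degree matrix of any inner map equals its action on $H_1(\T^d)$. In particular, $f$ maps $\T^d$ onto itself and is dominant. The action on homology is functorial and $f^n$ is inner, so (a) follows.

Now freeze the variables outside $J$ at a generic point of the torus. The components of $f^n$ indexed by $I$ give a map $\T^J\to\T^I$ of degree $\det (N^n)_{IJ}$. A generic point of $\T^I$ therefore has at least $|\det (N^n)_{IJ}|$ preimages, so
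\[
D_k(f^n)_{IJ}\ge\big|\big((\wedge^kN)^n\big)_{IJ}\big|.
\]
On the other hand, B\'ezout's theorem on $(\PP^1)^k$ gives $D_k(f)\le\per_kN$. By Lemma \ref{LEM:COMP}, $D_k(f^n)\le(\per_kN)^n$. This proves (b).
\end{proof}

\subsection{The topological degree}
The count below is of the kind used in tropical elimination theory \cite{ST}. It does not use $\det N\ne0$, and it is valid for $d=1$.

\begin{proof}[Proof of Theorem \ref{THM:ALL}(c)]
For a pole, set $v_{j,1/\bar a}=-v_{j,a}$. In the $j$-th factor, choose small disjoint coordinate discs $\{|x_j|<1\}$ centered at the zeros and poles. Write $\Log w=(-\log|w_i|)_i$. If no $z_j$ is a zero or a pole, then
\[
\Log f(z)=\sum_j t_jv_{j,b_j}+O(1).
\]
The sum runs over those $j$ for which $z_j$ lies in one of the discs, $b_j$ is the center of that disc, and $t_j=-\log|x_j|>0$.

Fix $u\in\R^d$ outside every proper subspace spanned by vectors $v_{j,b}$. Take $T$ large and $w$ generic with $\|\Log w-Tu\|<1$. If $f(z)=w$, then $Tu$ is within bounded distance of the cone spanned by the $v_{j,b_j}$. It follows that all $d$ indices occur, that the matrix $V$ with columns $v_{j,b_j}$ is invertible, and that $V^{-1}u$ has positive entries. Moreover $t=TV^{-1}u+O(1)$, so $z$ is close to $b=(b_j)$.

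Conversely, let $b$ be such that $V$ is invertible and $V^{-1}u$ is positive. Near $b$ we have $f=h_V(x)e^{\psi(x)}$ with $\psi$ holomorphic, products being taken coordinatewise. Thus $f=h_V(x')$ in the local coordinates $x'=xe^{V^{-1}\psi(x)}$. The equation $h_V(x')=w$ has $|\det V|$ solutions, and all are close to $x'=0$.

Finally, given $(a_1,\ldots,a_d)$ with nonzero determinant, exactly one of the $2^d$ choices $b_j\in\{a_j,1/\bar a_j\}$ makes $V^{-1}u$ positive.
\end{proof}

Suppose that for each $j$ the zeros $a_{ijl}$ are distinct. Then the $v_{j,a}$ are standard basis vectors, and $e_i$ occurs $N_{ij}$ times. Applying the formula to the factors indexed by $I\times J$ gives
\begin{equation}\label{EQN:PER}
D_k(f)=\per_kN.
\end{equation}

\subsection{Equality on an open dense set of full measure}
We complexify the parameters by setting
\[
R_{ij}(z)=\prod_{l=1}^{N_{ij}}\frac{z-a_{ijl}}{1-b_{ijl}z}.
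\]
We only consider $(a,b)$ such that, for each $j$, the points $a_{ijl}$ and $1/b_{ijl}$ are all distinct. For any $I,J$ define
\[
R_{IJ}=\Big(\prod_{j\in J}R_{ij}(z_j)\Big)_{i\in I}:U_{IJ}\to(\C^*)^I.
\]
Here $U_{IJ}\subset(\PP^1)^J$ is the set where no $z_j$ is a zero or pole of an $R_{ij}$ with $i\in I$.

\begin{lem}\label{LEM:FINITE}
For $(a,b)$ in a nonempty Zariski open set, every $R_{IJ}$ with $|I|=|J|\ge1$ has finite fibers.
\end{lem}

\begin{proof}
By Chevalley's theorem, the set of parameters for which a given $R_{IJ}$ has an infinite fiber is constructible. We show that it is not dense, by induction on $k=|I|$. The case $k=1$ is clear.

Choose $i\in I$, put $I'=I\setminus\{i\}$, and fix generic parameters in the rows other than $i$. By induction, each fiber of $R_{I'J}$ meets each hyperplane $\{z_j=\mathrm{const}\}$ in a finite set. So a fiber $R_{I'J}^{-1}(w')$ consists of finitely many points and irreducible curves, and every $z_j$ with $j\in J$ is nonconstant on each of these curves.

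Suppose that $R_{IJ}$ has an infinite fiber over a point with $I'$-coordinates $w'$. Then $\prod_{j\in J}R_{ij}(z_j)$ is constant on one of these curves. On its smooth projective model $C$ we get an equality of divisors
\[
\sum_{j\in J}z_j^*(\mbox{zeros of }R_{ij})=\sum_{j\in J}z_j^*(\mbox{poles of }R_{ij}).
\]
Each $z_j:C\to\PP^1$ is onto, so every pole of $R_{ij}$ lies in the image under $z_j$ of the support of the left side. Hence $w'$ and the zeros determine the poles up to finitely many choices.

Let $n=\sum_{j\in J}N_{ij}$, so that $n\ge k$. The constructible set of such triples $(w',\mbox{zeros},\mbox{poles})$ has dimension at most $k-1+n<2n$. It cannot dominate the $2n$-dimensional space of zeros and poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GENERIC}]
Choose a nonzero polynomial $P(a,b)$ that vanishes outside the open set of Lemma \ref{LEM:FINITE}. Then $P(a,\bar a)$ is not identically zero. So $\B_N^*=\{P(a,\bar a)\ne0\}$ is open, dense and of full measure.

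Let $f\in\B_N^*$, and suppose that $\Gamma_f$ contains $C\times\{w\}$ for some irreducible curve $C$. Let $J$ index the coordinates that are nonconstant on $C$. Call $i$ {\em blocked} if, for some $j\notin J$, the constant value of $z_j$ on $C$ is a zero or pole of $B_{ij}$. The zeros are distinct, so each $j\notin J$ blocks at most one index. Hence there is a set $I$ of $|J|$ unblocked indices.

For $i\in I$, the function $f_i$ is holomorphic and nonzero at a generic point of $C$, so it equals $w_i$ there. Thus $\prod_{j\in J}B_{ij}(z_j)$ is a nonzero constant on $C$ for each $i\in I$. This contradicts Lemma \ref{LEM:FINITE}.

Therefore $\Gamma_f\to X$ has finite fibers. Lemma \ref{LEM:COMP} and \eqref{EQN:PER} give $D_k(f^n)=(\per_kN)^n$. The groups $H^{k,k}(X)$ make up all of $H^*(X)$, so the theorem follows.
\end{proof}

\subsection{Transcendental intermediate degrees}
The map \eqref{EQN:EXAMPLE} is $f=h_M\circ g$, where $g(z)=(z_1,z_2,z_3\phi(z_1))$. The matrix $M$, its inverse $A$, and the degree matrix of $f$ are
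\[
M=\begin{bmatrix}4&3&2\\2&2&1\\1&1&1\end{bmatrix},\qquad
A=\begin{bmatrix}1&-1&-1\\-1&2&0\\0&-1&2\end{bmatrix},\qquad
N=\begin{bmatrix}6&3&2\\3&2&1\\2&1&1\end{bmatrix}.
\]
All three have determinant $1$. Put $u_n=(A^n)_{13}$; the sequence begins $0,-1,-3,-8,-20$.

Let $(T_n)_{n\in\Z}$ be the Tribonacci sequence: $T_0=0$, $T_1=T_2=1$, and $T_{n+3}=T_{n+2}+T_{n+1}+T_n$. The matrix $M$ is the cube of the matrix with rows $(1,1,1)$, $(1,0,0)$, $(0,1,0)$, whose $n$-th power has $(1,3)$ entry $T_n$. So $u_n=T_{-3n}$. By Mignotte and Tzanakis \cite{MT}, $T_n=0$ only for $n\in\{0,-1,-4,-17\}$. Hence
\begin{equation}\label{EQN:NONZERO}
u_n\ne0\qquad\mbox{for all }n\ge1.
\end{equation}

The characteristic polynomial $t^3-5t^2+7t-1$ of $A$ is irreducible, with discriminant $-44$. Its roots are $\xi_1$, $\xi_2=\bar\xi_1$ and $\xi_3\in(0,1)$, with $|\xi_1|>1$. A relation $\xi_1^n=\xi_2^n$ with $n\ge1$ would give $\xi_1^n=\xi_3^n$ by Galois conjugation, so $\xi_1/\xi_2$ is not a root of unity. We have $u_n=\sum_i c_i\xi_i^n$, where the $c_i$ are Galois conjugate and therefore all nonzero.

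Since $|u_n|/|\xi_1|^n$ does not tend to zero, the series
\[
U(x)=\sum_{n\ge1}|u_n|x^n
\]
increases from $0$ to $\infty$ on $(0,1/|\xi_1|)$. Define $\Lambda>|\xi_1|$ by $U(1/\Lambda)=1$. Then {\em $\Lambda$ is transcendental}. Indeed, otherwise Proposition \ref{PROP:TRANS}, with $\beta_i=\xi_i/\Lambda$, would show that $U(1/\Lambda)$ is transcendental.

\begin{prop}\label{PROP:LAMBDA2}
For $m\ge1$, the Blaschke product $f_{(m)}=h_{mM}\circ g$ has dynamical degrees $m\rho(N)$, $m^2\Lambda$ and $m^3$.
\end{prop}

\begin{proof}
The first degree is given by Theorem \ref{THM:ALL}, and the last is $\det(mM)$ because $g$ is birational. For the second we track zeros and poles along curves, as in \cite{BDJK}.

Fix $n$ and a generic line $L$ parallel to the $j$-th axis. Take the preimage of $L$ in a Zariski open set on which $f_{(m)}^n$ is a covering of its image. Let $C$ be its smooth projective model, which may be disconnected. The degrees of the three coordinate functions on $C$, for $j=1,2,3$, are the entries of $D_2(f_{(m)}^n)$.

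For $0\le l\le n$, let $\gamma_l=(\gamma_{l,1},\gamma_{l,2},\gamma_{l,3})$ be the restriction of $f_{(m)}^{n-l}$ to $C$. Thus $\gamma_0:C\to L$ has degree $m^{3n}$. For $p\in C$ put
\[
v_l(p)=m^l\ord_p\gamma_l\in\Z^3,\qquad \kappa_l(p)=m^l\ord_p\phi(\gamma_{l,1}).
\]
Then $v_0(p)\in\Z e_j$ and $\sum_p\|v_0(p)\|=2m^{3n}$. The relation $\gamma_{l-1}=f_{(m)}\circ\gamma_l$ gives $v_{l-1}=M(v_l+\kappa_le_3)$. Hence
\begin{equation}\label{EQN:ORDERS}
v_l=A^lv_0-\sum_{s=1}^l\kappa_sA^{l-s}e_3,\qquad
(v_l)_1=(A^lv_0)_1-\sum_{s=1}^{l-1}u_{l-s}\kappa_s.
\end{equation}
The functions $\gamma_{l,1}$ and $\phi(\gamma_{l,1})$ have the same degree, so we may define
\[
\delta_l=\frac1{2m^{3n}}\sum_p|v_l(p)_1|=\frac1{2m^{3n}}\sum_p|\kappa_l(p)|.
\]
By \eqref{EQN:ORDERS},
\begin{equation}\label{EQN:RENEWAL}
\delta_l\le|(A^l)_{1j}|+\sum_{s=1}^{l-1}|u_{l-s}|\delta_s\qquad(1\le l\le n).
\end{equation}
Thus $\delta_l$ is at most the $l$-th Taylor coefficient of $(1-U(x))^{-1}\sum_{s\ge1}|(A^s)_{1j}|x^s$. For any $\Lambda'>\Lambda$ this is $O(\Lambda'^{\,l})$. By \eqref{EQN:ORDERS} again, all coordinates of $\gamma_n$ have degree $O(m^{2n}\Lambda'^{\,n})$. Therefore $\lambda_2\le m^2\Lambda$.

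Now take $j=3$. We claim that at each $p$ at most one of $v_0(p),\kappa_1(p),\ldots,\kappa_n(p)$ is nonzero. Let $s$ be the index of the first nonzero one, and argue by induction on $l>s$. By \eqref{EQN:ORDERS}, $v_l(p)_1$ is a nonzero multiple of $u_{l-s}$. So $\gamma_{l,1}(p)\in\{0,\infty\}$ by \eqref{EQN:NONZERO}. Since $a\ne0$, the function $\phi$ is finite and nonzero at these two points. Hence $\kappa_l(p)=0$, proving the claim.

So there is no cancellation, and equality holds in \eqref{EQN:RENEWAL}. The $\delta_l$ are then the Taylor coefficients of $U/(1-U)$, whose radius of convergence is $1/\Lambda$. Since $\deg\gamma_{n,1}=m^{2n}\delta_n$, we get $\lambda_2\ge m^2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:TRANS}]
For $d=3$, take $m=1$ above. In general, put $e=d-2$ and partition $\{3,\ldots,d\}$ into $k-1$ nonempty blocks. Let $\Pi$ be the $e\times e$ matrix that averages over each block, and let $\Pi_0$ have all entries $1/e$. Choose a rational $\tau>0$ so small that
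\[
\tau<\Lambda/\rho(N)\qquad\mbox{and}\qquad\max(\tau,1/\Lambda)<1-\tau.
\]
The matrix $Q=\tau\Pi_0+\tau\,\mathrm{Id}+(1-2\tau)\Pi$ is positive and symmetric, with column sums $1$. On vectors of sum zero, its eigenvalues are $1-\tau$, with multiplicity $k-2$, and $\tau$, with multiplicity $d-1-k$.

Choose $m\ge1$ so that $m/e$ and $mQ$ are integral. Let $\varpi(z)=(z_1,z_2,z_3\cdots z_d)$ and define
\[
G_i=(f_i\circ\varpi)^m\quad(i=1,2),\qquad
G_i=(z_1\phi(z_1)z_2)^{m/e}\prod_{j\ge3}z_j^{mQ_{ij}}\quad(i\ge3).
\]
Then $G$ is a Blaschke product and $\varpi\circ G=f_{(m)}\circ\varpi$. The generic fibers of $\varpi$ are translates of an algebraic torus of dimension $d-3$. Between them, $G$ acts by a translation composed with a fixed monomial map, whose eigenvalues are the $m(1-\tau)$ and $m\tau$ above. In particular, the degree matrix of $G$ has positive determinant.

By \cite{FW,Lin}, the relative dynamical degree $\lambda_j(G|\varpi)$ is the product of the $j$ largest of these eigenvalues. The product formula of Dinh and Nguy\^en \cite{DN} states that
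\[
\lambda_k(G)=\max_i\lambda_i(f_{(m)})\,\lambda_{k-i}(G|\varpi).
\]
The successive ratios $\lambda_i/\lambda_{i-1}$ for $f_{(m)}$ are $m\rho(N)\ge m\Lambda/\rho(N)\ge m/\Lambda$. So $\lambda_k(G)$ is the product of the $k$ largest numbers among these three ratios and the eigenvalues. By the choice of $\tau$,
\[
\lambda_k(G)=m^k(1-\tau)^{k-2}\Lambda,
\]
which is transcendental.
\end{proof}

\section{Case I: Large topological degree}\label{SEC:LARGE}

The following corollary extends \cite[Theorem 1.3]{PR} to all dimensions.

\begin{cor}
If $f\in\B_N^*$, then $\lambda_d(f)=\per N>\lambda_k(f)$ for all $k<d$. Hence Conjecture \ref{CONJ} holds for $f$, and the maximal entropy is $\log\per N$.
\end{cor}

\begin{proof}
The entries of $\per_{d-1}N$ are the positive numbers $\per N^{(i,j)}$, where $N^{(i,j)}$ is $N$ without row $i$ and column $j$. Expansion along row $i$ gives
\[
\sum_j\per N^{(i,j)}\le\sum_jN_{ij}\per N^{(i,j)}=\per N.
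\]
Since $\det N\ne0$, some entry of $N$ exceeds $1$, and the inequality is strict for that row. The Perron--Frobenius theorem gives $\lambda_{d-1}<\lambda_d$. Log-concavity then gives $\lambda_k<\lambda_d$ for all $k<d$, and \cite{G2,DNT} apply.
\end{proof}

\section{Case II: Small topological degree}\label{SEC:SMALL}

In this section $d=2$ and $f\in\B_N$. We use Katok's formula \cite{Ka}: if $\nu$ is ergodic and $0<c<1$, then $h_\nu$ is the limit, as $\epsilon\to0$, of the exponential growth rate of the least number of $(n,\epsilon)$-Bowen balls covering a set of measure at least $c$. In the presence of indeterminacy points, it is applied to the shift on the closure of the set of orbits.

\subsection{Entropy away from $\T^2$}
The next statement holds in all three cases.

\begin{prop}\label{PROP:OFF}
If $\nu$ is ergodic and $h_\nu(f)>\log\lambda_2$, then $\nu(\T^2)=1$.
\end{prop}

\begin{proof}
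Let $\E=\PP^1\setminus\overline\D$. The map $f$ is holomorphic near $\overline\D^2\cup\overline\E^2$. It sends $\overline\D^2\setminus\T^2$ into $\D^2$, and $\overline\E^2\setminus\T^2$ into $\E^2$. So $\nu$ is carried by $\T^2$, $\D^2$, $\E^2$, or
\[
\Omega=(\D\times\E)\cup(\E\times\D).
\]
On $\D^2$ and $\E^2$ the map does not expand the Kobayashi metric, so the entropy there is zero. Suppose that $\nu(\Omega)=1$. We localize Gromov's volume argument \cite{Gr}.

Let $\omega$ be the sum of the Fubini--Study forms of the two factors. On $\Omega$ we have $\omega=dd^c\psi$ with $\psi$ smooth and bounded. Choose a compact $K\subset\Omega$ with $\nu(K)>0$. Choose cutoff functions $\chi,\chi'$ compactly supported in $\Omega$, with $\chi=1$ near $K$ and $\chi'=1$ on the support of $\chi$.

Let $Y_n\subset X^{n+1}$ be the closure of the set of orbits $(z,f(z),\ldots,f^n(z))$. A subscript $t$ will denote pullback by the $t$-th projection. At a point of $Y_n$ whose last coordinate is in $\Omega$, all coordinates are in $\Omega$, since the complement of $\Omega$ is forward invariant. Two applications of Stokes' theorem give
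\begin{align*}
\int_{Y_n}\chi_n\,\omega_s\wedge\omega_t
&=\int_{Y_n}\psi_s\,dd^c\chi_n\wedge\omega_t
\le C\int_{Y_n}\chi'_n\,\omega_n\wedge\omega_t\\
&=C\int_{Y_n}\psi_t\,dd^c\chi'_n\wedge\omega_n
\le C'\int_{Y_n}\omega_n^2=C''\lambda_2^n.
\end{align*}
Summing over $s$ and $t$, the part of $Y_n$ where $\chi_n=1$ has volume $O(n^2\lambda_2^n)$.

For small $\epsilon$, an $(n,\epsilon)$-separated subset of $f^{-n}(K)$ gives disjoint balls of radius $\epsilon/2$ in this part of $Y_n$. By Lelong's inequality, their volumes are bounded below independently of $n$ \cite{Gr}. So $f^{-n}(K)$ is covered by $O(n^2\lambda_2^n)$ Bowen balls. This set has measure $\nu(K)$, and hence $h_\nu\le\log\lambda_2$, a contradiction.
\end{proof}

\begin{lem}\label{LEM:CURVES}
An ergodic measure of entropy greater than $\log\lambda_2$, on $X$ or on $\PP^2$, charges no curve.
\end{lem}

\begin{proof}
The measure has no atoms. If it charges an irreducible curve, then the images of that curve are curves of at least the same mass. So the measure is carried by a cycle of curves, say of period $k$. Let $C$ be one of them. The preimages in $C$ of a generic point of $C$ are isolated in their fiber of $f^k$. Thus $\deg(f^k|_C)\le\lambda_2^k$, and the entropy is at most $\log\lambda_2$.
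\end{proof}

In particular, such measures on $X$ and on $\PP^2$ correspond to each other.

\subsection{Construction of the measure}
Assume from now on that $\lambda_2<\lambda_1$. Since $|\det N|\le\lambda_2$, the second eigenvalue of $N$ has modulus less than $1$, so $N$ is hyperbolic. We lift Haar measure through the Franks semiconjugacy \cite{Fr}, as is done for partially hyperbolic diffeomorphisms in \cite{BFSV,Ur}. Here the fibers will be controlled by complex intersection numbers.

Identify $\T^2$ with $\R^2/\Z^2$, use the maximum norm, and lift $f$ to $F=N+p$ with $p$ periodic. A nonconstant Blaschke product has positive derivative along the circle, so all entries of $DF$ are positive. For $s\le t$ and $(s,i)\ne(t,j)$, the rational map $(f^s_i,f^t_j)$ equals $(z_i,f_j^{t-s})\circ f^s$. By Theorem \ref{THM:ALL}(a), its topological degree is
\begin{equation}\label{EQN:PAIR}
\deg(f_i^s,f_j^t)=\lambda_2^s\,(N^{t-s})_{j,3-i}\le C\lambda_2^s\lambda_1^{t-s}.
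\end{equation}

Let $\hat\T_f$ and $\hat\T_N$ be the compact spaces of bi-infinite orbits of $f$ and $N$ in $\T^2$. For $\hat x=(x_t)\in\hat\T_f$, hyperbolicity gives a unique bounded solution of
\[
\eta_{t+1}=N\eta_t-p(x_t),\qquad\eta_t\in\R^2.
\]
It satisfies $\|\eta_t\|\le R$ for a constant $R$. The formula $\Phi(\hat x)=(x_t+\eta_t)_t$ defines a continuous map $\Phi:\hat\T_f\to\hat\T_N$ that commutes with the shifts. If $\hat y=\Phi(\hat x)$ and $\tilde y\in\R^2$ lifts $y_s$, then
\begin{equation}\label{EQN:SHADOW}
F^t(\tilde y-\eta_s)=N^t\tilde y-\eta_{s+t}\qquad(t\ge0).
\end{equation}

The map $\Phi$ is onto. Given $\hat y$, send a sequence $\eta$ bounded by $R$ to the bounded solution of $\eta'_{t+1}=N\eta'_t-p(y_t-\eta_t)$. The Schauder--Tychonoff theorem gives a fixed point, and then $\hat x=(y_t-\eta_t)_t$ is a preimage of $\hat y$. If $\hat y$ is $n$-periodic, the same argument on $n$-periodic sequences gives an $n$-periodic preimage.

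Let $\hat\mu_0$ be Haar measure on $\hat\T_N$. It is mixing, has entropy $\log\lambda_1$, and is the unique measure of maximal entropy for the shift on $\hat\T_N$ \cite{Berg}.

\begin{prop}\label{PROP:INJ}
For $\hat\mu_0$-almost every $\hat y$, the fiber $\Phi^{-1}(\hat y)$ is a single point.
\end{prop}

\begin{proof}
Let $H_n=\lambda_1^{-n}F_1^n$. Since $F^n=N^n+\sum_{t<n}N^{n-1-t}\,p\circ F^t$, the $H_n$ converge locally uniformly to a continuous function $H$. This function is nondecreasing in each variable. The linear forms $\lambda_1^{-n}(N^n\,\cdot)_1$ converge to a nonzero form $\ell$, and \eqref{EQN:SHADOW} gives
\begin{equation}\label{EQN:LEVEL}
H(\tilde y-\eta_s)=\ell(\tilde y).
\end{equation}

Let $W=[-R-2,R+2]^2$. Each level set $\{H_n=c\}$ is the graph of a decreasing function on $\R$, so it meets $W$ in a connected set. For $k<n$, let $V_{n,k}(c)$ be the sum of the variations of $F_1^k$ and $F_2^k$ along this set. The coarea formula and \eqref{EQN:PAIR} give
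\[
\int V_{n,k}(c)\,dc=\lambda_1^{-n}\sum_{i=1}^2\int_W|dF_1^n\wedge dF_i^k|\le C(\lambda_2/\lambda_1)^k.
\]
By Fatou's lemma, $V_k=\liminf_nV_{n,k}$ satisfies the same bound.

For all but countably many $c$, the set $\{H=c\}$ has empty interior. If $H(x)=c$ for such a $c$, monotonicity gives
\[
H(x-(\epsilon,\epsilon))<c<H(x+(\epsilon,\epsilon))\qquad\mbox{for all }\epsilon>0.
\]
So $x$ is a limit of points of $\{H_n=c\}$. Consequently, any two interior points $x,x'$ of $W$ with $H(x)=H(x')=c$ satisfy $\|F^k(x)-F^k(x')\|\le V_k(c)$.

Let $\Delta(\hat y)$ be the diameter of $\{\eta_0(\hat x):\Phi(\hat x)=\hat y\}$, an upper semicontinuous function. Let $\tilde y\in[0,1)^2$ lift $y_{-k}$. Under $\hat\mu_0$, the variable $\ell(\tilde y)$ has a bounded density that does not depend on $k$. By \eqref{EQN:SHADOW} and \eqref{EQN:LEVEL} with $s=-k$, we have $\Delta(\hat y)\le V_k(\ell(\tilde y))$ almost everywhere. Hence
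\[
\int\Delta\,d\hat\mu_0\le C(\lambda_2/\lambda_1)^k\qquad\mbox{for every }k.
\]
So $\Delta=0$ almost everywhere. By shift invariance, $\hat y$ almost surely determines every $\eta_t$.
\end{proof}

There is therefore exactly one probability measure $\hat\mu$ on $\hat\T_f$ with $\Phi_*\hat\mu=\hat\mu_0$. It is invariant, and $\Phi$ is an isomorphism between the two measured systems. Its projection $\mu$ to $\T^2$ is mixing and has entropy $\log\lambda_1$.

\subsection{Uniqueness}

\begin{prop}\label{PROP:UNIQUE}
If $\nu\ne\mu$ is an ergodic measure on $\T^2$, then $h_\nu(f)<\log\lambda_1$.
\end{prop}

\begin{proof}
Let $\hat\nu$ be the natural extension of $\nu$. Then $\Phi_*\hat\nu\ne\hat\mu_0$, so the entropy of $\Phi_*\hat\nu$ is less than some $h<\log\lambda_1$. Apply Katok's formula to the linear map, with a small radius, and use \eqref{EQN:SHADOW}. For large $n$ we obtain a set $E_n\subset[0,1)^2$ with $\#E_n\le e^{hn}$ and a set $K_n\subset\T^2$ with $\nu(K_n)\ge1/2$, such that each point of $K_n$ has a lift $x$ satisfying
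\begin{equation}\label{EQN:CLASS}
\|F^t(x)-N^ty\|\le R+1\quad(0\le t\le n)\qquad\mbox{for some }y\in E_n.
\end{equation}

Fix $\epsilon>0$ with $1/\epsilon$ an integer, and choose generic real numbers $\alpha_{t,i}$ for $0\le t\le n$ and $i=1,2$. A {\em wall} of type $(t,i)$ is a curve $\{F_i^t=c\}$ with $c\in\alpha_{t,i}+\epsilon\Z$. A {\em cell} is a nonempty set
\[
\{x\in\R^2:\ c_{t,i}\le F_i^t(x)\le c_{t,i}+\epsilon\ \mbox{ for all }t,i\},\qquad c_{t,i}\in\alpha_{t,i}+\epsilon\Z.
\]
A {\em vertex} is a point lying on two walls. By Sard's theorem no point lies on three walls, so every point belongs to at most four cells. Each cell is compact and projects into an $(n,\epsilon)$-Bowen ball.

Every cell contains a vertex. Indeed, each wall is horizontal, vertical, or the graph of a decreasing function, so $x_1-x_2$ is strictly monotone along it. The minimum of $x_1-x_2$ on a cell must therefore be attained at a point on two walls.

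Consider the cells that contain a point satisfying \eqref{EQN:CLASS}. They lie in a fixed bounded set. We bound in two ways the number of their vertices of types $(s,i),(t,j)$, where $s\le t$. Constants may depend on $\epsilon$.

First, \eqref{EQN:PAIR} and genericity give the bound $C\lambda_2^s\lambda_1^{n-s}$. Second, for each $y\in E_n$, \eqref{EQN:CLASS} leaves a bounded number of choices for the two walls. The map $(x_i,F_j^{t-s})$ is a diffeomorphism of $\R^2$, so the two walls determine the image of the vertex under $F^s$, and this image is a generic point. Its projection has at most $\lambda_2^s$ preimages under $f^s$. This gives the bound $Ce^{hn}\lambda_2^s$.

Write $\lambda_2=\lambda_1^\kappa$, where $0\le\kappa<1$. The geometric mean of the two bounds, with weights $\kappa$ and $1-\kappa$, is $C\lambda_2^ne^{(1-\kappa)hn}$. So $K_n$ is covered by $O(n^2\lambda_2^ne^{(1-\kappa)hn})$ Bowen balls, and
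\[
h_\nu(f)\le\kappa\log\lambda_1+(1-\kappa)h<\log\lambda_1.\qedhere
\]
\end{proof}

\subsection{Periodic points}

\begin{proof}[Proof of Theorem \ref{THM:SMALL}]
The assertions about $\mu$ follow from Propositions \ref{PROP:OFF}, \ref{PROP:INJ} and \ref{PROP:UNIQUE}, Lemma \ref{LEM:CURVES}, and ergodic decomposition. It remains to treat periodic points.

Let $\chi_1\ge\chi_2$ denote the Lyapunov exponents of a measure on $\T^2$. They are the same for the real and the complex derivative. Ruelle's inequality gives $\chi_1(\mu)>0$. We claim that $\chi_2(\mu)<0$. For an adapted ergodic measure of entropy $\log\lambda_1>\log\lambda_2$, this is a theorem of De Th\'elin \cite{DT}. If $\mu$ is not adapted, then the logarithm of the distance to the critical set is not integrable, because $\T^2$ avoids the indeterminacy set. In that case $\int\log|\det DF|\,d\mu=-\infty$, and $\chi_2(\mu)=-\infty$.

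The matrices $DF$ range over a compact set of positive matrices. So any two products $P,P'$ of them satisfy $\|PP'\|\ge c\|P\|\|P'\|$ with a uniform $c>0$. It follows that $\chi_1$ depends continuously on the invariant measure. The sum $\chi_1+\chi_2$ is the integral of $\log|\det DF|$, which is upper semicontinuous in the measure. Hence a periodic orbit in $\T^2$ is a saddle whenever its invariant measure is close enough to $\mu$.

The linear map $N^n$ has $|\det(N^n-\mathrm{Id})|\sim\lambda_1^n$ fixed points, and their orbits equidistribute to $\hat\mu_0$. As $\hat\mu_0$ is ergodic, all but $o(\lambda_1^n)$ of these orbits carry invariant measures in any prescribed neighborhood of $\hat\mu_0$. Choose an $n$-periodic $\Phi$-preimage of each. Since $\hat\mu$ is the only measure projecting to $\hat\mu_0$, compactness shows that the preimages equidistribute to $\hat\mu$. For the same reason, all but $o(\lambda_1^n)$ of them carry invariant measures in any prescribed neighborhood of $\hat\mu$. This produces $(1+o(1))\lambda_1^n$ saddle fixed points of $f^n$ in $\T^2$ that equidistribute to $\mu$.

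Finally, $X\times X$ is homogeneous. So the number of isolated fixed points of $f^n$ is at most the intersection number of $\Gamma_{f^n}$ with the diagonal \cite[\S12.2]{Fu}. That number is $1+\tr N^n+\lambda_2^n\sim\lambda_1^n$.
\end{proof}

\section{Case III: Equal degrees}\label{SEC:EQUAL}

Let $d=2$ and $\lambda_1=\lambda_2$. The topological entropy of $f|_{\T^2}$ is at least $\log\rho(N)=\log\lambda_1$ by \cite{Ma}, and it is attained by an invariant measure by \cite{Ne}. Together with Cases I and II, this shows that every two-dimensional Blaschke product has a measure of entropy $\log\max(\lambda_1,\lambda_2)$.

Uniqueness can fail in Case III. The map $(z^3w^2,z^2w^3)$ has $\lambda_1=\lambda_2=5$. It preserves each circle $\{z/w=\mathrm{const}\}$ in $\T^2$ and acts on it with degree $5$.

We have not settled the following.

\begin{question}
Does Conjecture \ref{CONJ} hold for the non-generic Blaschke products of dimension $d\ge3$ whose largest dynamical degree is not $\lambda_d$?
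\end{question}

\appendix
\section{A transcendence criterion}\label{APP}

The method below, which combines continued fractions with consequences of the Subspace Theorem, comes from \cite{BDJ,BDJK}. Shirmohammadi and Worrell \cite{SW} apply a closely related argument to sums of absolute values in their study of second-order recurrences. We give a proof because we need a third characteristic root, and we do not assume the discordance hypothesis of \cite{BDJK}.

\begin{prop}\label{PROP:TRANS}
Let $c_i,\beta_i$ $(i=1,2,3)$ be nonzero algebraic numbers with $c_2=\bar c_1$, $\beta_2=\bar\beta_1$, and $c_3,\beta_3$ real. Suppose that $|\beta_3|<|\beta_1|<1$ and that $\beta_1/\beta_2$ is not a root of unity. Then
\[
\sum_{n\ge0}|c_1\beta_1^n+c_2\beta_2^n+c_3\beta_3^n|
\]
is transcendental.
\end{prop}

Let $K\subset\C$ be a non-real number field and $S$ a finite set of places containing the infinite ones. Normalize the absolute values so that the product formula holds and the given embedding contributes $|\cdot|^2$. Put $H(x_1,\ldots,x_m)=\prod_{v\in S}\max_i|x_i|_v$, so that $H(x)=1$ for an $S$-unit $x$. A sum is {\em nondegenerate} if no nonempty subsum vanishes. We use two theorems of Evertse \cite{Ev}, which also underlie \cite{BDJ,BDJK}.

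\begin{itemize}
\item[(E1)] For each $m$ and $\epsilon>0$ there is $c>0$ such that every nondegenerate sum of $m$ $S$-integers satisfies
\[
|x_1+\cdots+x_m|^2\ge\frac{c\,\max_i|x_i|^2}{H(x_1,\ldots,x_m)^\epsilon\prod_iH(x_i)}.
\]
\item[(E2)] For each $m$, the equation $x_1+\cdots+x_m=1$ has only finitely many nondegenerate solutions in $S$-units.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{PROP:TRANS}]
Suppose that the sum is algebraic. Put $\beta=|\beta_1|$ and write
\[
c_1\beta_1^n+c_2\beta_2^n=2|c_1|\beta^n\sin\pi(n\theta+\alpha),
\]
where $\theta$ is irrational. This vanishes for at most one $n$. By (E1), its modulus exceeds $|c_3\beta_3^n|$ for all large $n$. So the sign of $\sum_ic_i\beta_i^n$ is eventually $s_n=(-1)^{\lfloor n\theta+\alpha\rfloor}$, and
\[
\Sigma=\sum_{i=1}^3c_i\sum_{n\ge0}s_n\beta_i^n
\]
is algebraic too. Choose $K$ and $S$ so that $\Sigma$ is an $S$-integer and $2,c_i,\beta_i$ are $S$-units.

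\smallskip
{\em Approximate periodicity.} Let $p/r$ be a convergent of $\theta$ with $\varepsilon=r\theta-p>0$, and let $r'>r$ be the next denominator. We will let $r\to\infty$. Put $\sigma=(-1)^p$. For $n\ge r$ we have $s_n=\sigma s_{n-r}$, except when the fractional part of $n\theta+\alpha$ lies in $[0,\varepsilon)$. Let $n_1<n_2<\cdots$ be the exceptional indices.

By the best approximation property, $n_{j+1}-n_j\ge r'$. Any $r+r'$ consecutive multiples of $\theta$ cut $\R/\Z$ into arcs of length at most $\varepsilon$, so any $r+r'$ consecutive indices beyond $r$ include an exceptional one. Therefore
\begin{equation}\label{EQN:GAPS}
r+(j-1)r'\le n_j\le(2j+1)r'.
\end{equation}
For each $i$,
\[
(1-\sigma\beta_i^r)\sum_{n\ge0}s_n\beta_i^n=\sum_{n<r}s_n\beta_i^n+2\sum_{j\ge1}s_{n_j}\beta_i^{n_j}.
\]
Multiply by $c_iL_i$, where $L_i=\prod_{l\ne i}(1-\sigma\beta_l^r)$, and sum over $i$. For each fixed $J$ we obtain
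\begin{equation}\label{EQN:SMALLSUM}
y+\sum_{j\le J}\sum_{i=1}^32s_{n_j}c_iL_i\beta_i^{n_j}=O(\beta^{Jr'}),
\end{equation}
where
\[
y=\sum_ic_iL_i\sum_{n<r}s_n\beta_i^n-\Sigma\prod_i(1-\sigma\beta_i^r).
\]
After expanding the $L_i$, the left side of \eqref{EQN:SMALLSUM} is a sum of the $S$-integer $y$ (omitted if it is zero) and $12J$ $S$-units
\begin{equation}\label{EQN:UNITS}
\pm2c_i\beta_i^{n_j}\prod_{l\in P}\beta_l^r,\qquad P\subset\{1,2,3\}\setminus\{i\}.
\end{equation}

For $v\in S$ we have $|y|_v\le e^{C_0r}$, and every term has $v$-adic absolute value at most $e^{C_0Jr'}$. Here $C_0$ is independent of $J$ and $r$. Apply the product formula, and (E1) with $\epsilon=1/J$. We get a constant $C$, {\em independent of $J$}, such that for all large $r$:
\begin{itemize}
\item $|y|\ge e^{-Cr'}$ if $y\ne0$;
\item every nondegenerate subsum has modulus at least $e^{-Cr'}$ times the modulus of each of its terms.
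\end{itemize}

\smallskip
{\em A term that cannot cancel.} Choose $k\ge2$ with $\beta^{k-1}<e^{-2C}$, and then $J>k$ with $\beta^J<e^{-C}\beta^{2k+1}$. Consider the term $w=2s_{n_k}c_1\beta_1^{n_k}$. Split the left side of \eqref{EQN:SMALLSUM} into minimal vanishing subsums and a nondegenerate remainder. There are three possibilities.

If $w$ is in the remainder, then by \eqref{EQN:GAPS} the left side has modulus at least $2|c_1|e^{-Cr'}\beta^{(2k+1)r'}$. For large $r$ this contradicts \eqref{EQN:SMALLSUM}.

If $w$ is in a minimal vanishing subsum together with $y$, then $-w$ is a nondegenerate sum containing $y$. So $|w|\ge e^{-2Cr'}$. For large $r$ this contradicts $|w|\le2|c_1|\beta^{(k-1)r'}$.

Otherwise $w$ is in a minimal vanishing sum of $S$-units. By (E2), there is a term \eqref{EQN:UNITS} with $(i,j,P)\ne(1,k,\emptyset)$ for which
\[
\gamma=\beta_1^{-n_k}\beta_i^{n_j}\prod_{l\in P}\beta_l^r
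\]
lies in a finite subset of $\C^*$ independent of $r$. We have $\gamma/\bar\gamma=(\beta_1/\beta_2)^q$, where $q$ is the exponent of $\beta_1$ minus that of $\beta_2$ in this expression. Since $\beta_1/\beta_2$ is not a root of unity, $q$ is bounded. If $i\ne1$, then $q\le r-n_k\le-r'$. If $i=1$ and $j<k$, then $q\le n_j-n_k\le-r'$. So for large $r$ we must have $i=1$ and $j\ge k$. But then
\[
|\gamma|\le\beta^{\,n_j-n_k+r\#P}\le\beta^r,
\]
which is also impossible for large $r$.
\end{proof}

\end{document}
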